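\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{Testing collinear factorization without a fitted nuclear gluon: sum rules for pA collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proton-nucleus data from the LHC are now a main input to global analyses of nuclear parton distributions (nPDFs). These analyses assume collinear factorization, and the assumption is usually tested by comparing data with fitted nPDFs. However, a disagreement may only signal a poor choice of the nuclear gluon, while an agreement may mean that other nuclear effects have been absorbed in it. Here we derive tests that hold for every nuclear gluon distribution. We show that, at a single collision energy and to all orders in $\alpha_s$, weighted integrals of the single inclusive spectrum along lines of constant $p_Te^{y}$ give the Mellin moments of the gluon. It follows that a calculable average of the nuclear modification factor equals unity, up to a term that contains only nuclear quarks. The requirement that all lines give the moments of one function is necessary and sufficient for a factorized description. At any fixed order we also obtain exact relations among high-$p_T$ spectra from which all nPDFs are absent.
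\end{abstract}

\section{Introduction}
Nuclear parton distribution functions (nPDFs) $f_{j/A}(\xi,\mu^2)$ give the density of partons of flavour $j$ and momentum fraction $\xi$ per nucleon of a nucleus $A$. They set the benchmark against which hard probes of dense QCD matter are measured. Current global analyses~\cite{EPPS21,nNNPDF,nCTEQ26} constrain the quarks directly with deep inelastic scattering (DIS), Drell-Yan and $W/Z$ data. For the gluon they rely largely on the production of hadrons and jets in proton-nucleus collisions. These are also the processes in which multiple scattering, coherent energy loss~\cite{FCEL} and saturation may spoil the collinearly factorized description.

Quiroga-Arias, Milhano and Wiedemann~\cite{QMW1,QMW2} proposed to test factorization with the $p_T$ and rapidity dependence of the pion nuclear modification factor at the LHC. They calculated it at leading order (LO) with two nPDF sets and identified outcomes that the sets then available could not describe. Such measurements now exist. LHCb finds a forward suppression, and a backward enhancement larger than the nPDF prediction~\cite{LHCb}. A comparison of this kind does not decide whether factorization or the fitted gluon is at fault. Recent work reduces the dependence on the fit through ratios such as $R_{\rm OO}/R_{p\rm O}^2$~\cite{Jonas,ALICE}. The cancellation in these ratios is approximate, and its accuracy is assessed with fitted sets.

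Relations that need no fit are known in other settings. Parton densities can be eliminated from the evolution of DIS structure functions~\cite{FP,Lappi}. They cancel in ratios of Drell-Yan and DIS moments (see e.g.~\cite{LHeC}), but a Drell-Yan moment at fixed mass is an integral over collision energies. Scaling in the target momentum fraction has been used as a test for $J/\psi$ production~\cite{HVS}. Frankfurt, Strikman and Liuti~\cite{FSL} combined momentum conservation with DIS data to constrain the integral of the nuclear gluon itself. Closest in form to our result is the sum rule of Kharzeev, Kovchegov and Tuchin~\cite{KKT}: the second $k_T$ moment of the gluon spectrum at fixed rapidity scales with $A$. It holds in the quasi-classical approximation and is broken by small-$x$ evolution.

It is therefore desirable to know what collinear factorization implies for the measured spectrum when nothing is assumed about the shape of the nuclear gluon. We answer this question for the observable of~\cite{QMW1,QMW2}. The results are the all-order sum rule (\ref{sumrule}), the complete set of conditions (\ref{GN}), and the nPDF-free relations (\ref{local}). To our knowledge they are new. The treatment is analytic, and no comparison with data is made.

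\section{Collinearly factorized single inclusive spectra at fixed light-cone momentum}

Consider a hadron or jet with transverse momentum $p_T$ and centre-of-mass rapidity $y$, counted positive along the proton beam. With $s\equiv s_{\rm NN}$ we define
\begin{equation}
x_+=\frac{p_Te^{y}}{\sqrt s}\,,\qquad x=\frac{p_Te^{-y}}{\sqrt s}\,,\qquad
S^A=\frac{p_T^4}{A}\,\frac{d\sigma^{pA}}{dy\,d^2p_T}\,,\qquad R_{pA}=\frac{S^A}{S^p}\,.
\end{equation}
We call the points with given $s$ and $x_+$ a \emph{line}. Along a line $p_T^2=x\,x_+s$, and we write $t=\ln x$. Table~\ref{tab} shows three lines. Those with $x_+=10^{-4}$ and $10^{-3}$ reach $x=0.3$ within the rapidity range $|y|\le4$ studied in~\cite{QMW1}.

\begin{table}[h]
\caption{\label{tab}Values of $(p_T/{\rm GeV},\,y)$ on three lines at $\sqrt s=8.16$ TeV.}
\begin{center}
\begin{tabular}{ccccc}
\hline
$x_+$ & $x=10^{-3}$ & $x=10^{-2}$ & $x=0.1$ & $x=0.3$\\
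\hline
$10^{-5}$ & $(0.8,-2.3)$ & $(2.6,-3.5)$ & $(8.2,-4.6)$ & $(14,-5.2)$\\
$10^{-4}$ & $(2.6,-1.2)$ & $(8.2,-2.3)$ & $(26,-3.5)$ & $(45,-4.0)$\\
$10^{-3}$ & $(8.2,\,0)$ & $(26,-1.2)$ & $(82,-2.3)$ & $(141,-2.9)$\\
\hline
\end{tabular}
\end{center}
\end{table}

We work in QCD with $n_f$ massless quarks and set all factorization and renormalization scales to one fixed value $\mu$, with $\alpha_s=\alpha_s(\mu)$. The hypothesis under test is
\begin{equation}
S^A(x)=\sum_j\int_x^A d\xi\, f_{j/A}(\xi)\,K_j(x/\xi,t)\,,\qquad
\sum_j\langle\xi\rangle_j^A\equiv\sum_j\int_0^A d\xi\,\xi f_{j/A}(\xi)=1\,.
\label{fact}
\end{equation}
The kernel $K_j$ is the spectrum for a proton colliding with parton $j$. It contains the proton PDFs, the hard cross sections and the fragmentation functions, and it does not depend on $A$. It is dimensionless and boost invariant, so its only kinematic arguments are $x_+$, $b=x/\xi\le1$ and $p_T/\mu$. At LO the standard $2\to2$ formula gives
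\begin{equation}
K_j^{\rm LO}(b)=\alpha_s^2\sum_{i,k}\int_{x_++b}^1dz\,z^2D_k(z)\,u^2(1-u)\,|M_{ij\to k}|^2\,x_1f_{i/p}(x_1)\,,
\label{LO}
\end{equation}
where $u=b/z=-\hat t/\hat s$, $x_1=x_+/(z-b)$ and $d\hat\sigma/d\hat t=\pi\alpha_s^2|M|^2/\hat s^2$. The next two orders are known~\cite{NLO,NNLO}.

We use two properties of (\ref{fact}).

(i) By renormalization group invariance, the term of relative order $\alpha_s^n$ in $K_j$ contains at most $n$ powers of $\ln(p_T^2/\mu^2)=t+\ln(x_+s/\mu^2)$. Hence
\begin{equation}
K_j(b,t)=\alpha_s^2\sum_{n\ge0}\alpha_s^n\sum_{m=0}^n t^m K_j^{(n,m)}(b)\,.
\label{poly}
\end{equation}

(ii) We assume that, for some $0<\lambda<1$, the functions $\xi^{1+\lambda}f_{j/A}(\xi)$ are bounded and the functions $b^{\lambda-1}K_j^{(n,m)}(b)$ are integrable. This is the usual small-$x$ behaviour: the kernel (\ref{LO}) tends to a constant for $b\to0$, and higher orders add powers of $\ln b$.

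No parametrization of the nPDFs is assumed. Their positivity is used only in the LO inequalities below.

Since $t$ varies along a line, (\ref{fact}) is not a Mellin convolution and its moments do not factorize. This can be compensated by a weight. Choose a set $J$ of $\nu$ flavours and $\nu$ spectra $S^A_a$, where $a$ labels a particle species and a line. For real $N\ge2$ let
\begin{equation}
C_{aj}(N,t)=\int_0^1db\,b^{N-2}K_{aj}(b,t)\,,
\end{equation}
and let $C$ be the $\nu\times\nu$ matrix formed by the columns $j\in J$.

\medskip\noindent
\emph{If the LO term of $C$ is invertible, there are weights $W_a(t)$ and functions $\rho_j$, calculable and independent of $A$, such that to all orders in $\alpha_s$}
\begin{equation}
\sum_a\int_0^A dx\,x^{N-2}\,W_aS_a^A=\sum_{j\in J}\int_0^A d\xi\,\xi^{N-1}f_{j/A}
+\sum_{j\notin J}\int_0^A d\xi\,\xi^{N-1}\rho_j(\ln\xi)\,f_{j/A}\,.
\label{master}
\end{equation}
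\emph{For a single spectrum and $J=\{g\}$ the condition always holds, because (\ref{LO}) is positive.}
\medskip

To prove this, let $\cal P$ be the ring of series $\sum_n\alpha_s^nP_n(t)$ in which $P_n$ is a polynomial of degree at most $n$. Differentiation removes the term $n=0$ and lowers the other degrees by one, so
\begin{equation}
\partial_t{\cal P}\subset\alpha_s{\cal P}\,.
\label{raise}
\end{equation}
By (i), the entries of $C$ lie in $\alpha_s^2{\cal P}$. Expanding in a geometric series about the LO term shows that the entries of $C^{-1}$ lie in $\alpha_s^{-2}{\cal P}$.

Take any $W_a\in\alpha_s^{-2}{\cal P}$, insert (\ref{fact}) into the left-hand side of (\ref{master}) and substitute $x=\xi b$. By (ii) the double integral converges absolutely at each order. The result is $\sum_j\int d\xi\,\xi^{N-1}\rho_j(\ln\xi)f_{j/A}$, summed over all flavours, with
\begin{align}
\rho_j(\ell)&=\sum_a\int_0^1db\,b^{N-2}\,W_a(\ell+\ln b)\,K_{aj}(b,\ell+\ln b)\label{rho}\\
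&=\sum_{k\ge0}\frac{1}{k!}\,\partial_\ell^k\sum_a\Big[W_a(\ell)\,\partial_N^kC_{aj}(N,\ell)\Big]\,.\nonumber
\end{align}
The second line is the Taylor expansion in the shift $\ln b$ of the argument $t$. It terminates at each order, because $W_aK_{aj}$ is then a polynomial in $t$.

We need $\rho_j=1$ for $j\in J$. Write the row vector of weights as $W=wC^{-1}$, and set $m_k=C^{-1}\partial_N^kC$ and $e=(1,\dots,1)$. The entries of $m_k$ lie in $\cal P$, and the condition reads
\begin{equation}
w+\sum_{k\ge1}\frac1{k!}\,\partial_t^k(w\,m_k)=e\,.
\label{cond}
\end{equation}
Define
\begin{equation}
w_0=e\,,\qquad w_n=-\sum_{k=1}^n\frac1{k!}\,\partial_t^k(w_{n-k}\,m_k)\quad(n\ge1)\,.
\label{rec}
\end{equation}
By (\ref{raise}) and induction, the entries of $w_n$ lie in $\alpha_s^n{\cal P}$. Thus $w=\sum_nw_n$ has finitely many terms at each order. Summing (\ref{rec}) over $n$ gives (\ref{cond}), which completes the proof.

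For a single spectrum and $J=\{g\}$ the recursion gives $w_1=-\partial_tm_1$ and $w_2=-\frac12\partial_t^2(m_2-m_1^2)$. The weight, which we now label by $N$, is
\begin{equation}
W_N(t)=\frac{1}{C_g(N,t)}\Big[1-\partial_t\partial_N\ln C_g-\tfrac12\,\partial_t^2\partial_N^2\ln C_g+{\cal O}(\alpha_s^3)\Big]\,.
\label{weight}
\end{equation}
This is sufficient for next-to-next-to-leading order. Since $\partial_N\ln C_g$ is the mean of $\ln(x/\xi)$, the first two terms are the Jacobian between $\ln x$ and the typical $\ln\xi$ probed. If the series is truncated, the first line of (\ref{rho}) remains exact. The residual gluon coefficient $\rho_g-1$ can therefore be evaluated without nuclear input.

\subsection{From momentum conservation to $R_{pA}$: testing collinear factorization}

Take one spectrum, $J=\{g\}$ and $N=2$. Eliminating $\langle\xi\rangle^A_g$ from (\ref{master}) by momentum conservation gives
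\begin{equation}
I^A\equiv\int dx\,W_2\,S^A=1+\sum_q\int d\xi\,\xi\,(\rho_q-1)\,f_{q/A}\,,
\label{IA}
\end{equation}
where $q$ runs over quarks and antiquarks. The same equation holds for a proton target, with the same $W_2$ and $\rho_q$. The function $\omega=W_2S^p/I^p$ has unit integral and is fixed by $pp$ physics alone. Dividing (\ref{IA}) by $I^p$ we obtain our main result.

\medskip\noindent
\emph{On every line, for every nuclear gluon distribution and to all orders in $\alpha_s$,}
\begin{equation}
\langle R_{pA}\rangle\equiv\int dx\,\omega(x)\,R_{pA}(x)=1+\Delta\,,\qquad
\Delta=\frac1{I^p}\sum_q\int d\xi\,\xi\,(\rho_q-1)\,\big(f_{q/A}-f_{q/p}\big)\,.
\label{sumrule}
\end{equation}

Beyond the kinematic limit of $pp$ collisions, $\omega R_{pA}$ is to be read as $W_2S^A/I^p$. The quark term can also be removed if $2n_f+1$ spectra with an invertible LO matrix are available. One then takes all flavours in $J$, and (\ref{master}) becomes $\sum_a\int dx\,W_aS^A_a=1$ for every nucleus.

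At LO the weight $W_2$ is constant and $\rho_q=C_q/C_g\ge0$. The sum rule then states that the fourth moment $\int d^2p_T\,p_T^4\,d\sigma/dy\,d^2p_T$, taken at fixed $x_+$, is the same per nucleon in $pA$ and $pp$ collisions, up to the factor $1+\Delta$. A suppression below $1+\Delta$ on one part of a line must be compensated elsewhere on the same line, by a known amount. The two nPDF sets compared in~\cite{QMW1} have very different gluons and give different shapes of $R_{p\rm Pb}$. By (\ref{sumrule}), their averages can differ only through their quarks.

The quark term is controlled by the nuclear change of the quark momentum fractions. Let $I^0$ be the value of (\ref{IA}) for the corresponding mixture of free protons and neutrons, so that $I^0/I^p$ is a known isospin factor. Suppose that each $\langle\xi\rangle_q^A$ differs from its free value $\langle\xi\rangle_q^0$ by at most a fraction $\delta$. At LO, using $|\rho_q-1|\le\rho_q+1$,
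\begin{equation}
\left|\frac{I^A}{I^0}-1\right|\le\delta\;\frac{\sum_q\langle\xi\rangle^0_q+\sum_q\rho_q\langle\xi\rangle^0_q}{\langle\xi\rangle^0_g+\sum_q\rho_q\langle\xi\rangle^0_q}
\le\delta\,\max\left(1,\frac{1-\langle\xi\rangle_g^0}{\langle\xi\rangle_g^0}\right).
\label{bound}
\end{equation}
For $\langle\xi\rangle_g^0\ge0.4$ this is at most $1.5\,\delta$, whatever the particle, the line or the fragmentation functions. The bound is conservative. If all $\rho_q$ equal the colour ratio $4/9$ and quarks carry half of the momentum, the left-hand side is $5/13$ of the relative change of the total quark momentum. A change of $2\%$, the order of magnitude indicated by DIS data~\cite{FSL}, then gives $0.8\%$.

A measurement covers only part of a line, and (\ref{fact}) is not expected to describe data below some $p_T=p_0$. In that region the integrand of (\ref{sumrule}) stands for the continuation of the factorized formula. By (i) and (ii), its term of order $\alpha_s^n$ is bounded by a constant times $x^{-\lambda}(1+|\ln x|)^n$. The region therefore contributes
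\begin{equation}
{\cal O}\big(x_0^{1-\lambda}|\ln x_0|^n\big)\,,\qquad x_0=\frac{p_0^2}{x_+s}\,.
\end{equation}
Here the LHC energy is essential. For $p_0=3$ GeV and $x_+=10^{-3}$ one has $x_0=1.4\times10^{-4}$ at $8.16$ TeV, but $x_0\simeq0.2$ at $200$ GeV. At LO the omitted parts of the integral are non-negative for non-negative nPDFs. Hence for any acceptance
\begin{equation}
\int_{\rm acc}dx\,\omega\,R_{pA}\le1+\Delta\,,\qquad
\left|\int_{\rm acc}dx\,\omega\,(R_{pA}-1)-\Delta\right|\le\int_{\rm outside}dx\,\omega\,|R_{pA}-1|\,.
\end{equation}
The first inequality requires no extrapolation of the data.

The sum rule is sensitive to final-state energy loss. Suppose that every produced particle loses a small fraction $\epsilon$ of its momentum, so that
\[
S^A(x_+,x)\to(1-\epsilon)^2\,S^A\Big(\frac{x_+}{1-\epsilon},\frac{x}{1-\epsilon}\Big)\,.
\]
Let $M_N(x_+)=\int dx\,x^{N-2}S^A$. At LO $\langle R_{pA}\rangle$ is proportional to $M_2$, which becomes $(1-\epsilon)^3M_2\big(x_+/(1-\epsilon)\big)$. To first order in $\epsilon$,
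\begin{equation}
\langle R_{pA}\rangle=(1+\Delta)\,\big[1-(3+\lambda_+)\,\epsilon\big]\,,\qquad
\lambda_+=-\frac{\partial\ln M_2}{\partial\ln x_+}\,.
\end{equation}
For a spectrum that falls with $x_+$, a loss of $1\%$ lowers the average by at least $3\%$ at this order. No change of the nuclear gluon can imitate this.

\subsection{Constraining the nuclear gluon without a fit}

For general $N$, (\ref{master}) determines the moments of the nuclear gluon at the scale $\mu$ from one spectrum and the quark distributions:
\begin{equation}
G_N(x_+)\equiv\int dx\,x^{N-2}W_NS^A-\sum_q\int d\xi\,\xi^{N-1}\rho_q\,f_{q/A}
=\int d\xi\,\xi^{N-1}f_{g/A}(\xi,\mu^2)\,.
\label{GN}
\end{equation}
The right-hand side does not depend on the line. Lines with different $x_+$ lie at very different $p_T$ and rapidity, so their comparison tests factorization at a single beam energy. These conditions exhaust the content of the hypothesis.

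\medskip\noindent
\emph{For given quark distributions, a spectrum is reproduced by (\ref{fact}) with the gluon $g(\xi)$, order by order in $\alpha_s$, if and only if $G_N(x_+)=\int d\xi\,\xi^{N-1}g(\xi)$ on every line for $N=2,3,\dots$, and $G_2=1-\sum_q\langle\xi\rangle_q^A$.}
\medskip

Here $g$ obeys (ii), and the spectrum is any series in $\alpha_s$ whose coefficients vanish for $x>A$ and are bounded by $x^{-\lambda}$ times a polynomial in $|\ln x|$. Necessity was shown above. For sufficiency, let $E(x)$ be the difference between the given spectrum and the one calculated from $g$. Both give the same $G_N$, so $\int dx\,x^{N-2}W_NE=0$. Suppose that $E\ne0$, and let $E_*$ be its first non-vanishing coefficient. The leading term of $W_N$ is a non-zero constant, so $\int_0^Adx\,x^{N-2}E_*=0$ for all integers $N\ge2$. Polynomials are dense among the continuous functions on $[0,A]$, and therefore $E_*=0$ almost everywhere, a contradiction. The condition on $G_2$ is momentum conservation.

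It was left open in~\cite{QMW2} whether transverse momentum broadening can be absorbed in nPDFs. Equation (\ref{GN}) settles this for the gluon, at LO and in the simplest model of broadening. Let the produced particle receive an isotropic kick of constant mean square $\langle k_T^2\rangle$ at fixed $x_+$. To first order, $d\sigma/dy\,d^2p_T$ changes by $\frac14\langle k_T^2\rangle\nabla^2_{p_T}$ acting on it, that is
\begin{equation}
\delta S^A=\frac{\langle k_T^2\rangle}{x_+s}\;x^2\,\partial_x\Big[x\,\partial_x\big(S^A/x^2\big)\Big]\,.
\end{equation}
We take $S^A$ smooth, with $x\partial_xS^A={\cal O}(x^{-\lambda})$. For $N\ge3$ two integrations by parts produce no boundary terms and give $\delta M_N=N^2\langle k_T^2\rangle M_{N-1}/(x_+s)$. For non-negative nPDFs, $b\le1$ implies $M_2\ge C_g(2)\langle\xi\rangle^A_g\ge C_g(3)\langle\xi\rangle^A_g$. Hence
\begin{equation}
\delta G_3(x_+)=\frac{9\,\langle k_T^2\rangle}{x_+s}\,\frac{M_2}{C_g(3)}\ \ge\ \frac{9\,\langle k_T^2\rangle\,\langle\xi\rangle^A_g}{x_+s}\,.
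\end{equation}
The shift is finite on each line, but its lower bound grows like $1/x_+$. It cannot be the same on all lines, so no gluon distribution reproduces it. The backward enhancement seen by LHCb~\cite{LHCb}, at $p_T\simeq3$ GeV and $y\simeq-3.5$, lies near $x_+=10^{-5}$. The same $x$ is reached on the line $x_+=10^{-3}$ at $p_T\simeq28$ GeV, where the prefactor $\langle k_T^2\rangle/(x_+s)$ is about a hundred times smaller.

\subsection{Eliminating all nPDFs with high-$p_T$ data alone}

The moments above extend to small $p_T$ and hold as series in $\alpha_s$. Both features can be avoided by using one more spectrum. We write $(B\otimes F)(x)=\int_0^1(db/b)\,B(b)\,F(x/b)$ and $F_j=\xi f_{j/A}$. For a set $J$ of $\nu$ flavours, $\hat S_a$ denotes $S_a^A$ minus the contribution of the flavours outside $J$.

\medskip\noindent
\emph{Truncate the kernels at any order $n$ in (\ref{poly}) and give $\alpha_s$ its numerical value. For any $\nu+1$ spectra there are functions $B_{ar}(b)$, independent of $A$ and not all zero, such that}
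\begin{equation}
\sum_{a=1}^{\nu+1}\ \sum_{r=0}^{\nu n}\ \Big[B_{ar}\otimes\big(t^r\hat S_a\big)\Big](x)=0
\label{local}
\end{equation}
\emph{holds exactly, for all $x>0$ and all nPDFs. No invertibility condition is needed.}
\medskip

At the point $x$, (\ref{local}) involves only data with $p_T^2\ge x\,x_+s$ on each line. If $J$ contains all flavours, it relates the measured $\pi^0$ spectrum on $2n_f+2$ lines and contains no nuclear input at all.

The proof is an elimination by counting, of the kind used for differential operators~\cite{Ore}. The function $t^rK_{aj}(b,t)$ is a polynomial in $t=\ln b+\ln\xi$ of degree at most $\nu n+n$. Expanding it in powers of $\ln\xi$ turns (\ref{fact}) into a sum of true convolutions,
\begin{equation}
t^r\hat S_a=\sum_{j\in J}\sum_{m=0}^{\nu n+n}H_{ar,jm}\otimes\big(F_j\ln^m\xi\big)\,,\qquad
H_{ar,jm}(b)=\frac1{m!}\,\partial_t^m\big[t^rK_{aj}(b,t)\big]\Big|_{t=\ln b}\,.
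\label{H}
\end{equation}
The matrix $H$ has $(\nu+1)(\nu n+1)$ rows and $\nu(\nu n+n+1)$ columns, that is, one row more than it has columns. Its entries belong to the commutative ring of locally integrable functions on $(0,1]$ with the product $\otimes$. By Titchmarsh's theorem~\cite{Titchmarsh}, the convolution of two locally integrable functions on a half-line vanishes only if one of them vanishes almost everywhere. Applied in the variable $-\ln b$, this shows that the ring has no zero divisors, so it has a field of fractions. Over that field the rows of $H$ are linearly dependent. Clearing denominators gives ring elements $B_{ar}$, not all zero, with $\sum_{a,r}B_{ar}\otimes H_{ar,jm}=0$ for all $j$ and $m$. Convolving (\ref{H}) with $B_{ar}$ and summing yields (\ref{local}). When $H$ has maximal rank, one can take the $B_{ar}$ to be its signed maximal minors.

It remains to check that the relation constrains the physical range of $x$. Let $b_0$ be the smallest number above which all $B_{ar}$ vanish. Replacing $B_{ar}(b)$ by $B_{ar}(b_0b)$ preserves the linear relation, so we may take $b_0=1$. The spectrum $\hat S_a(x')$ enters (\ref{local}) with the weight $\sum_rB_{ar}(x/x')\ln^rx'$. Since the powers of $\ln x'$ are linearly independent, these weights cannot all vanish in a neighbourhood of any point $x'=x$. This completes the proof.

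The simplest case is LO with $J=\{g\}$ and two spectra $S$ and $S'$:
\begin{equation}
K_g'\otimes S^A-K_g\otimes S'^A=\sum_q\big(K_g'\otimes K_q-K_g\otimes K_q'\big)\otimes F_q\,.
\end{equation}
At next-to-leading order the same two spectra suffice, and $H$ is a $4\times3$ matrix. One line may be measured at RHIC and the other at the LHC. This turns the comparison of the two colliders proposed in~\cite{QMW1,QMW2} into an identity valid for any nuclear gluon.

The relations that remove every flavour may involve large cancellations, and we make no claim about their statistical power. The sum rule (\ref{sumrule}) and the two-line relations are the natural starting point. They require the $pp$ and $pA$ spectra binned in $p_Te^{y}$ and $p_Te^{-y}$, the nuclear quark distributions, and kernels available from existing $pp$ calculations.

\section*{References}
\begin{thebibliography}{99}
\bibitem{EPPS21} Eskola K J, Paakkinen P, Paukkunen H and Salgado C A 2022 {\it Eur. Phys. J.} C {\bf 82} 413
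\bibitem{nNNPDF} Abdul Khalek R {\it et al} 2022 {\it Eur. Phys. J.} C {\bf 82} 507
\bibitem{nCTEQ26} Greve K {\it et al} (nCTEQ Collaboration) 2026 arXiv:2610.13633
\bibitem{FCEL} Arleo F, Cougoulic F and Peign\'e S 2020 {\it J. High Energy Phys.} JHEP09(2020)190 (arXiv:2003.06337)
\bibitem{QMW1} Quiroga-Arias P, Milhano J G and Wiedemann U A 2010 arXiv:1010.1384
\bibitem{QMW2} Quiroga-Arias P, Milhano J G and Wiedemann U A 2010 arXiv:1002.2537
\bibitem{LHCb} Aaij R {\it et al} (LHCb Collaboration) 2023 {\it Phys. Rev. Lett.} {\bf 131} 042302
\bibitem{Jonas} Jonas F, Loizides C, Mazeliauskas A, Paakkinen P and Strangmann N 2026 arXiv:2602.15928
\bibitem{ALICE} Strangmann N 2026 arXiv:2611.34503
\bibitem{FP} Furmanski W and Petronzio R 1982 {\it Z. Phys.} C {\bf 11} 293
\bibitem{Lappi} Lappi T, M\"antysaari H, Paukkunen H and Tevio M 2024 {\it Eur. Phys. J.} C {\bf 84} 84
\bibitem{LHeC} LHeC Study Group 2012 arXiv:1211.5102
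\bibitem{HVS} Hoyer P, V\"anttinen M and Sukhatme U 1990 {\it Phys. Lett.} B {\bf 246} 217
\bibitem{FSL} Frankfurt L L, Strikman M I and Liuti S 1990 {\it Phys. Rev. Lett.} {\bf 65} 1725
\bibitem{KKT} Kharzeev D, Kovchegov Yu V and Tuchin K 2003 {\it Phys. Rev.} D {\bf 68} 094013
\bibitem{NLO} Aversa F, Chiappetta P, Greco M and Guillet J Ph 1989 {\it Nucl. Phys.} B {\bf 327} 105
\bibitem{NNLO} Czakon M, Generet T, Mitov A and Poncelet R 2025 arXiv:2503.11489
\bibitem{Ore} Ore O 1933 {\it Ann. Math.} {\bf 34} 480
\bibitem{Titchmarsh} Titchmarsh E C 1926 {\it Proc. London Math. Soc.} (2) {\bf 25} 283
\end{thebibliography}
\end{document}
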